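\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A one-vector characterization of $W^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $W^*$-algebra with no finite type I summand. We prove that a dual Banach $M$-module is isomorphic to a $W^*$-module as soon as each closed cyclic submodule is isomorphic to a Hilbert $C^*$-module. This fails for every other $M$. If the cyclic submodules lie within distance $c$ of $C^*$-modules, then the whole module lies within distance $c^6$. The best bound is $c$ for properly infinite algebras, $c^2$ for II$_1$ factors with property $\Gamma$, and at least $c^3$ for the other II$_1$ factors with separable predual. It follows that the factorization in the theorem of Blecher and Kashyap may be tested one vector at a time, with maps that need be neither contractive nor weak* continuous, if the conclusion is taken up to isomorphism.
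\end{abstract}

\maketitle

\section{Introduction and Notation}

A Hilbert $C^*$-module over a $W^*$-algebra $M$ which satisfies the Riesz representation theorem is called {\em selfdual}, or a {\em $W^*$-module}. The subject goes back to Paschke and Rieffel \cite{Pas,Rief}; see also \cite[Section 8.5]{BLM}. Blecher and Kashyap \cite[Theorem 2.5]{BK} showed how to recognize these objects among Banach modules. A dual Banach space and $M$-module $Y$ is a $W^*$-module if and only if there are nets of weak* continuous contractive module maps $\phi_\alpha:Y\to C_{n(\alpha)}(M)$ and $\psi_\alpha:C_{n(\alpha)}(M)\to Y$ with $\psi_\alpha\phi_\alpha(y)\to y$ weak* for all $y$. Blecher and Kraus \cite{BKr} simplified the proof.

That hypothesis is global and isometric. We show that, for most $M$, it is enough to examine one vector at a time, up to isomorphism, with no uniformity in the constants. Our main result (Theorem \ref{main}) is that if $M$ has no finite type I summand, then a dual Banach module is isomorphic to a $W^*$-module whenever each closed cyclic submodule is isomorphic to a $C^*$-module. The restriction on $M$ is necessary. Theorem \ref{fact} deduces a stronger form of the Blecher--Kashyap theorem.

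There are also estimates. Let $d(Y)$ be the Banach--Mazur distance from $Y$ to the $C^*$-modules, and let $d_1(Y)$ be the supremum of this distance over the cyclic submodules. We prove that $d(Y)\le d_1(Y)^6$. For dual modules over properly infinite algebras, $d(Y)=d_1(Y)$. For a II$_1$ factor with separable predual, the inequality $d(Y)\le d_1(Y)^2$ holds for all $Y$ exactly when the factor has property $\Gamma$, and it is then sharp. Without property $\Gamma$ the best exponent lies between $3$ and $6$. We have not determined it.

The closest earlier result in the isometric case is the theorem of Phillips and Weaver on Finsler modules \cite{PW}, which we use in Theorem \ref{fact}(ii). Renormings over commutative $C^*$-algebras are studied in \cite{Chi}. The isomorphic case is tied to Kadison's similarity problem. Our treatments of properly infinite algebras and of property $\Gamma$ follow the pattern set there by Haagerup and Christensen \cite{Ha,Chr}. A recent preprint of OpenAI \cite{OAI} solves the similarity problem, using free products, Popa's independence theorem, Schur--Weyl duality and a Hankel matrix. From its outline we take the idea of carrying local information along long words in a repeated letter, and then comparing the two directions of the resulting orbit. We use none of its results. Our argument is elementary, and it reproves the II$_1$ case of that theorem with an explicit exponent (Corollary \ref{kad}).

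Section 2 collects facts about dual modules. Section 3, the heart of the paper, treats algebras of type II$_1$. Section 4 contains the characterizations, and Section 5 gives examples showing their sharpness.

Throughout, $M$ is a $W^*$-algebra. A {\em Banach module} is a Banach space and unital right $M$-module with $\|ya\|\le\|y\|\|a\|$. It is a {\em dual Banach module} if it has a predual $Y_*$ for which each map $y\mapsto ya$ is weak* continuous. Isomorphisms are bounded invertible module maps. An $M$-valued inner product on a submodule $F$ is {\em $C$-admissible} if
$$\|y\|^2\le\|\ip yy\|\le C^2\|y\|^2,\qquad y\in F .$$
Thus $d(F)$ is the infimum of the possible $C$, and $d_1(Y)=\sup_y d(yM)$. Closing $F$ does not change $d(F)$.

We write $C_n(M)$ for the module of columns, with basis $(\varepsilon_j)$. A {\em partition} is a finite family of orthogonal, mutually equivalent projections with sum $1$. The {\em limit} of a pointwise bounded net of sesquilinear forms, whose domains eventually contain any given vector, is the pointwise weak* limit along an ultrafilter. Order inequalities and module identities pass to such limits. Standard facts about von Neumann algebras may be found in \cite{Tak}.

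\section{Gauges and dual modules}

We start with an observation that turns norm inequalities into order inequalities.

\begin{lemma}\label{ord}
If $h,k\in M_+$ and $\|a^*ha\|\le\|a^*ka\|$ for all $a\in M$, then $h\le k$.
\end{lemma}

\begin{proof}
Take $a=(k+\epsilon)^{-1/2}$ to get $h\le k+\epsilon$.
\end{proof}

\begin{definition}
Let $y$ belong to a Banach module. An element $h\in M_+$ is a {\em majorant} of $y$ if $\|ya\|^2\le\|a^*ha\|$ for all $a\in M$. It is a {\em $c$-gauge} of $y$ if also $\|a^*ha\|\le c^2\|ya\|^2$ for all $a$.
\end{definition}

The $c$-gauges of $y$ are exactly the values $\ip yy$ of the $c$-admissible inner products on $yM$. The scalar $\|y\|^2$ is always a majorant. If $h$ is a majorant (resp.\ $c$-gauge) of $y$, then $a^*ha$ is one of $ya$. By Lemma \ref{ord},
\begin{equation}\label{cmp}
h\le c^2k\quad\text{whenever $h$ is a $c$-gauge and $k$ a majorant of $y$.}
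\end{equation}

\begin{lemma}\label{nor}
Let $Y$ be a dual Banach module. Suppose that for each $z\ne0$ in $Y$ there is a nonzero bounded module map from $zM$ into a $C^*$-module. Then for each $y\in Y$:
\begin{itemize}
\item[(1)] the map $a\mapsto ya$ is weak* continuous;
\item[(2)] the majorants of $y$ in any closed ball of $M$ form a weak* closed convex set.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $p_t\downarrow0$ be projections, and let $z$ be a weak* cluster point of $(yp_t)$. Then $z=zp_s$ for every $s$. So any module map $\phi$ from $zM$ into a $C^*$-module has $\ip{\phi z}{\phi z}=p_s\ip{\phi z}{\phi z}p_s\to0$. Hence $z=0$. Thus for $f\in Y_*$ the functional $a\mapsto f(ya)$ is completely additive, and so normal.

(2) An invertible $h\ge0$ is a majorant if and only if $\|yh^{-1/2}\|\le1$. Let $h,k$ be invertible majorants, and put $g=h^{-1/2}kh^{-1/2}$. The function $\zeta\mapsto yh^{-1/2}g^{-\zeta/2}$ has norm at most $1$ on the lines ${\rm Re}\,\zeta=0,1$, and hence at each $\theta\in[0,1]$. So $h^{1/2}g^\theta h^{1/2}$ is a majorant, and therefore so is the larger element $(1-\theta)h+\theta k$. Adding $\epsilon$ and letting $\epsilon\to0$ removes the invertibility assumption.

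If a bounded net of majorants $h_t$ converges strongly to $h$, then (1) gives $y(h_t+\epsilon)^{-1/2}\to y(h+\epsilon)^{-1/2}$ weak*. So $h$ is a majorant. A bounded, strongly closed convex set is weak* closed.
\end{proof}

\begin{lemma}\label{dom}
Let $Y$ be a dual Banach module. Let $\mathcal F$ be a family of contractive module maps from $Y$ into $C^*$-modules, with $\|x\|\le\Lambda\sup_{\phi\in\mathcal F}\|\phi x\|$ for all $x$. For each $f\in{\rm Ball}(Y_*)$ there is a normal positive functional $\omega$ on $M$, of norm at most $\Lambda^2$, such that $|f(x)|^2\le\omega(k)$ whenever $\ip{\phi x}{\phi x}\le k$ for all $\phi\in\mathcal F$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\phi x)_\phi$ embeds $Y$ in a $C^*$-module over $\ell^\infty(\mathcal F,M)$. Extend $f$ to the linking $C^*$-algebra of this module, and write the extension as $\ip{\pi(\cdot)\xi}{\eta}$ with $\|\xi\|\le\Lambda$ and $\|\eta\|\le1$. Restricting the vector functional of $\xi$ to the constant copy of $M$ gives a positive functional $\omega_0$ with all the required properties except normality.

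Let $\omega$ be its normal part. There are projections $e_t\uparrow1$ annihilated by the singular part. Then $|f(xe_t)|^2\le\omega_0(e_tke_t)=\omega(e_tke_t)$. Pass to the limit using Lemma \ref{nor}(1).
\end{proof}

\begin{proposition}\label{sd}
If a dual Banach module $Y$ has an admissible inner product, then it is a $W^*$-module for that inner product.
\end{proposition}

\begin{proof}
Let $Z$ be Paschke's selfdual completion of $Y$, in which $Y$ is weak* dense \cite{Pas}. By Lemma \ref{dom}, each $f\in Y_*$ satisfies $|f(x)|^2\le\omega(\ip xx)$ for some normal $\omega$ with $\|\omega\|\le{\rm const}\,\|f\|^2$. So $f$ is a coefficient of the Hilbert space $Y\otimes_MH_\omega$. It therefore extends uniquely to a weak* continuous functional $\hat f$ on $Z$, with $\|\hat f\|\le{\rm const}\,\|f\|$.

The formula $f(Rz)=\hat f(z)$ defines a bounded module map $R:Z\to Y\subset Z$ which fixes $Y$. Bounded module maps on $Z$ are weak* continuous \cite[Corollary 8.5.8]{BLM}. Hence $R$ is the identity, and $Y=Z$.
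\end{proof}

\section{Modules over algebras of type II$_1$}

In the first two subsections $N$ is a von Neumann algebra of type II$_1$, with faithful normal tracial state $\tr$ and center-valued trace $T$. We write $\E$ for probabilistic expectation. We will use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
\|T(pa)\|_2^2\le\|T(p)\|\,\|pa\|_2^2\qquad(p\text{ a projection}).
\end{equation}

\subsection{Crossed words}

Fix projections $p_1,\dots,p_m\in N$ with $T(p_t)=1/L$. A {\em paired word} is a formal product of contractions from $N$ and symbols $w_t,w_t^*$, in which each index $t$ that appears does so exactly twice, once starred and once unstarred. Indices $s,t$ {\em cross} if exactly one occurrence of $s$ lies between the two occurrences of $t$. A word is {\em crossed} if two of its indices cross.

\begin{lemma}\label{cross}
Given finitely many crossed words and $\epsilon>0$, there are independent random unitaries $w_t\in p_tNp_t$, each with finitely many values, such that $\|\E W\|_2\le\epsilon$ for each of these words $W$.
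\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. We add the requirement that, for a prescribed $\gamma>0$,
\begin{equation}\label{spread}
\E\|T(w_ta)\|_2^2\le\gamma\quad\text{for all $t$ and all contractions }a\in N .
\end{equation}
Write each word containing the index $m$ as $W=AsBs^*C$, where $s$ is $w_m$ or $w_m^*$. Put $\tilde W=L\,T(p_mB)\,Ap_mC$.

If $m$ crosses an index $t$, then $t$ occurs exactly once in $B$. Conditioning on the other variables and using traciality, \eqref{spread} gives $\|\E\tilde W\|_2\le L\sqrt\gamma$. Otherwise $B$ and $Ap_mC$ are paired words in disjoint sets of indices, and one of them, say $W_0$, is crossed. Independence then gives $\|\E\tilde W\|_2\le L\|\E W_0\|_2$. So the inductive hypothesis, with smaller $\gamma$ and $\epsilon$, provides $w_1,\dots,w_{m-1}$ which work for the words not containing $m$, and for which every $\|\E\tilde W\|_2\le\epsilon/2$.

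The words $B$ now take finitely many values $b$. By Dixmier's approximation theorem there is a finitely valued random unitary $v\in p_mNp_m$ with
$$\|\E\,vbv^*-L\,T(p_mb)p_m\|\le\epsilon/2\quad\text{for all these }b .$$
Split $p_m$ into $J\ge1/\gamma$ equivalent projections $q_i$, and let $\sigma=\sum\pm q_i$ with independent uniform signs. Put $w_m=v_1^*\sigma v_2$, where $v_1,v_2$ are copies of $v$ and all the variables are independent. The last display holds with $w_m$ or $w_m^*$ in place of $v$, so $\|\E W-\E\tilde W\|\le\epsilon/2$. By \eqref{cs}, $\E\|T(\sigma a)\|_2^2=\sum_i\|T(q_ia)\|_2^2\le1/J$ for contractions $a$. This gives \eqref{spread} for $w_m$.
\end{proof}

\subsection{Locally invariant quadratic forms}

Fix $\delta\in(0,1]$, and call a projection $r\in N$ {\em small} if $T(r)\le\delta$.

\begin{proposition}\label{key}
Let $Q$ be the quadratic form of a positive sesquilinear form on $N$, with $Q(X)\le C\|X\|_2^2$. Suppose that for each small $r$ there is $G_r\in(rNr)_+$ with
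\begin{equation}\label{loc}
\tr(G_rXX^*)\le Q(X)\le\kappa\tr(G_rXX^*),\qquad X\in rN .
\end{equation}
Let $H,H'\in N_+$. Suppose that for arbitrarily large $L$ there are partitions $(e_l)$ and $(f_l)$ of size $L$ such that, for all small $r$,
$$e_lHe_l\le e_lG_re_l\ \text{ if }e_l\le r,\qquad f_lG_rf_l\le f_lH'f_l\ \text{ if }f_l\le r .$$
Then $\tr H\le\kappa^2\tr H'$.
\end{proposition}

\begin{proof}
Note that $\|G_r\|\le C$. We will choose an integer $K$, then $L\ge K/\delta$, then the tolerance $\epsilon$ in Lemma \ref{cross}. We write $o(1)$ for any quantity that can be made arbitrarily small by choosing these in that order.

\smallskip
{\em Step 1: a random normal element.} Take partial isometries $a_l,b_l$ from $e_1$ onto $e_l,f_l$ respectively, and put
$$u_0=L^{-1/2}\sum_{l,m}\exp(2\pi ilm/L)\,a_lb_m^* .$$
This is a unitary, and $L^{1/2}e_lu_0f_m$ is a partial isometry from $f_m$ onto $e_l$.

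Let $w_l\in e_lNe_l$ and $w'_l\in f_lNf_l$ be the $2L$ random unitaries given by Lemma \ref{cross} for the crossed words listed in Step 3. Multiply them by further independent phases, uniform on the circle, to obtain $s_l$ and $t_l$. Put
$$g=\Big(\sum_ls_l\Big)u_0\Big(\sum_mt_m\Big),\qquad x=K^{-1/2}\sum_{k=1}^Kg^k .$$
Then $g$ is unitary, so $x$ is normal. Averaging over the phases gives $\E\,xx^*=1$.

\smallskip
{\em Step 2: repeated letters are negligible.} The power $g^k$ is the sum of the words $W=s_{l_1}u_0t_{m_1}\cdots s_{l_k}u_0t_{m_k}$. For fixed values of the letters, the numbers $\|W\|_2^2$ form a probability distribution on these words. We have $\|s_lu_0X\|_2^2=\|X\|_2^2/L$ for $X\in f_mN$, so each $l_i$ is uniform given the indices to its right. Similarly each $m_i$ is uniform given the indices to its left.

Call $W$ {\em good} if the $l_i$ are distinct and the $m_i$ are distinct. The other words have total weight at most $k^2/L$. Words with different monomials in the phases are orthogonal, and at most $(k!)^2$ words share a monomial. So the part $x^\circ$ of $x$ coming from good words satisfies
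$$\E\|x-x^\circ\|_2^2\le(K!)^2K^2/L=o(1).$$

\smallskip
{\em Step 3: the two ends.} Write $x^\circ=\sum_Sx_S$, where $x_S$ collects the good words whose set of letters is $S$. Averaging over the phases,
$$\E Q(x^\circ)=\sum_S\E Q(x_S),\qquad \E\,x^\circ x^{\circ*}=\sum_S\rho_S,\quad\text{where }\rho_S=\E\,x_Sx_S^* .$$
Let $e_S$ be the sum of the $e_l$ with $s_l\in S$. It is small, and $x_S\in e_SN$.

For $l\ne l'$, the element $Ke_l\rho_Se_{l'}$ is a sum of terms $\E\,WW'^*$. Here $W,W'$ are good words with the same letters, beginning with $s_l$ and $s_{l'}$ respectively. In $WW'^*$ the phases cancel, and $w_l,w_{l'},w_l^*,w_{l'}^*$ occur in this order. So $WW'^*$ is crossed. Likewise $W^*W'$ is crossed if $W,W'$ have the same letters and different last letters. These are the finitely many words to which Lemma \ref{cross} was applied.

Hence $\sum_S\|\rho_S-\sum_le_l\rho_Se_l\|_2=o(1)$, and by \eqref{loc}
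$$\E Q(x^\circ)\ge\sum_S\tr(G_{e_S}\rho_S)\ge\tr\Big(\Big(\sum_le_lHe_l\Big)\,\E\,x^\circ x^{\circ*}\Big)-o(1)=\tr H-o(1).$$
Symmetrically $x_S^*\in f_SN$, where $f_S$ is the sum of the $f_m$ with $t_m\in S$. The same argument, with the other half of \eqref{loc}, gives $\E Q(x^{\circ*})\le\kappa\tr H'+o(1)$. By Step 2,
\begin{equation}\label{ends}
\E Q(x)\ge\tr H-o(1),\qquad\E Q(x^*)\le\kappa\tr H'+o(1).
\end{equation}

\smallskip
{\em Step 4: $x$ nearly has small support.} Expand $g^k$ in monomials in the phases of the $s_l$. Each coefficient has left support under a sum of at most $k$ of the $e_l$. So \eqref{cs} gives $\E\|T(g^k)\|_2^2\le k/L$ for $k\ge1$.

Fix a trigonometric polynomial $\varphi\ge0$, depending only on $\delta$, with mean at most $\delta/2$ and with $\varphi\ge1$ on an open arc $I$ containing $1$. Let $z$ be the central projection on which $T(\varphi(g))\le\delta$. Chebyshev's inequality gives $\E\tr(1-z)=O(1/L)$. The projection $r=z1_I(g)$ is small and commutes with $x$.

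The function $|K^{-1/2}\sum_{k=1}^K\zeta^k|^2$ is at most $K$ on the circle, and is $O(1/K)$ off $I$. Therefore
$$\|(1-r)x\|_2^2=\|(1-r)x^*\|_2^2\le O(1/K)+K\tr(1-z),$$
and the right side has expectation $o(1)$. Since $xx^*=x^*x$, \eqref{loc} gives
$$Q(rx)\le\kappa\tr(G_r\,rxx^*r)=\kappa\tr(G_r\,rx^*xr)\le\kappa\,Q(rx^*).$$
Thus $\E Q(x)\le\kappa\,\E Q(x^*)+o(1)$. Now use \eqref{ends}.
\end{proof}

\subsection{The inner product}

For the rest of this section, $M$ is of type II$_1$ with a faithful normal tracial state $\tau$, and $Y$ is a Banach module in which every vector has a $c$-gauge.

Let $V\subset Y$ be a linear subspace with basis $y_1,\dots,y_m$, and let $P=(p_1,\dots,p_m)$ be a partition. Take partial isometries $v_{sj}$ from $p_j$ onto $p_s$. Then $Vp_s$ lies in the cyclic submodule generated by $\sum_jy_jv_{sj}$. Choose a $c$-admissible inner product $\ip\cdot\cdot_s$ on that submodule, and put
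$$B(y,y')=\sum_s\ip{yp_s}{y'p_s}_s\quad(y,y'\in V),\qquad E_P(a)=\sum_sp_sap_s .$$
By \eqref{cmp}, for any $c$-gauge $h$ of $y\in V$,
\begin{equation}\label{B}
c^{-2}E_P(h)\le B(y,y)\le c^2E_P(h),\qquad\|B(y,y)\|\le c^2\|y\|^2 .
\end{equation}
The limit of $\tau\circ B$ as $V$ increases gives a quadratic form $q$ on $Y$ with
\begin{equation}\label{q}
c^{-2}\tau(h)\le q(y)\le c^2\tau(h)\quad\text{for every $c$-gauge $h$ of $y$.}
\end{equation}

For $y_1,\dots,y_n\in Y$ and $\xi\in C_n(M)$, write $\mathbf y\xi=\sum_iy_i\xi_i$. Note that $(\sum_i\|y_i\|)^2\xi^*\xi$ is a majorant of $\mathbf y\xi$.

\begin{lemma}\label{tuple}
Let $u\in M_n(M)$ be unitary. If $k_i$ is a majorant of $y_i$, and $h_j$ is a $c$-gauge of $\mathbf yu\varepsilon_j$, then $\sum_j\tau(h_j)\le c^{12}\sum_i\tau(k_i)$.
\end{lemma}

\begin{proof}
Put $N=M_n(M)$, $\delta=1/n$ and $Q(X)=n^{-1}\sum_jq(\mathbf yX\varepsilon_j)$. By \eqref{cmp} and \eqref{q}, $Q(X)\le C\|X\|_2^2$ for some $C$.

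A small projection $r$ equals $vv^*$ for a column $v$. Let $h$ be a $c$-gauge of $\mathbf yv$, and put $G_r=c^{-2}vhv^*$. For $\xi\in rC_n(M)$, the element $c^2\xi^*G_r\xi$ is a $c$-gauge of $\mathbf y\xi$. So \eqref{q} gives \eqref{loc} with $\kappa=c^4$.

For a partition $(p_s)$ of $M$, use the partitions $f_{(i,s)}=\varepsilon_ip_s\varepsilon_i^*$ and $e_{(i,s)}=uf_{(i,s)}u^*$ of $N$. Apply \eqref{cmp} to the vectors $y_ip_s$ and $\mathbf yu\varepsilon_jp_s$. This shows that the hypothesis of Proposition \ref{key} holds with $H=c^{-4}u\diag(h_j)u^*$ and $H'=\diag(k_i)$. The conclusion of that proposition is the stated inequality.
\end{proof}

The next proof is a module version of the usual Hahn--Banach criterion for factoring through Hilbert space \cite{LP}.

\begin{theorem}\label{II}
There is an $M$-valued inner product on $Y$ such that $h\le\ip yy\le c^{12}k$ for every $c$-gauge $h$ and every majorant $k$ of $y$.
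\end{theorem}

\begin{proof}
By taking a limit, it suffices to treat a submodule $F=\sum_{i=1}^ny_iM$. For selfadjoint $\rho\in M_n(M)$ put
$$\mathfrak p(\rho)=c^{12}\inf\Big\{\sum_i\tau(k_i):\ \rho\le\sum_i\xi_i\xi_i^*,\ k_i\text{ a majorant of }\mathbf y\xi_i\Big\},$$
where the families are finite. This functional is sublinear.

Suppose that $\sum_j\zeta_j\zeta_j^*\le\sum_i\xi_i\xi_i^*$. After adding columns, we may assume that equality holds and that both families have $m$ members. By polar decomposition and the finiteness of $M$, we then have $[\zeta_j]=[\xi_i]u$ for a unitary $u\in M_m(M)$. So Lemma \ref{tuple} gives $\sum_j\tau(h_j)\le\mathfrak p(\sum_j\zeta_j\zeta_j^*)$ for any $c$-gauges $h_j$ of the vectors $\mathbf y\zeta_j$. By the Mazur--Orlicz form of the Hahn--Banach theorem, there is a linear functional $\ell\le\mathfrak p$ with
$$\tau(h)\le\ell(\zeta\zeta^*)\le c^{12}\tau(k)$$
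for all $\zeta$, all $c$-gauges $h$ of $\mathbf y\zeta$, and all majorants $k$ of $\mathbf y\zeta$.

In particular $\ell$ is positive and dominated by a multiple of the trace. So $\ell(\zeta\zeta^*)=\tau(\zeta^*G\zeta)$ for some $G\in M_n(M)_+$. Replacing $\zeta$ by $\zeta a$, for all $a\in M$, gives $h\le\zeta^*G\zeta\le c^{12}k$. If $\mathbf y\zeta=0$ we may take $k=0$. Hence $\ip{\mathbf y\zeta}{\mathbf y\zeta'}=\zeta^*G\zeta'$ is well defined on $F$.
\end{proof}

\begin{proposition}\label{gam}
If $M$ is a {\rm II}$_1$ factor with property $\Gamma$, then $d(Y)\le c^2$.
\end{proposition}

\begin{proof}
By \cite{Dix}, $M$ has partitions of any given size which almost commute, in $\|\cdot\|_2$, with any given finite set. So we may take a limit $B_\infty$ of the forms $B$ along a net in which $V$ exhausts $Y$ and $\|a-E_P(a)\|_2\to0$ for every $a\in M$. By \eqref{B},
$$c^{-2}\|y\|^2\le\|B_\infty(y,y)\|\le c^2\|y\|^2 .$$

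Let $y,y',y'a\in V$, and put $b_s=(1-p_s)ap_s$. Then
$$D=B(y,y'a)-B(y,y')E_P(a)=\sum_s\ip{yp_s}{y'b_s}_s .$$
The summands lie in the orthogonal corners $p_sMp_s$. By Cauchy--Schwarz and \eqref{cmp},
$$\|D\|_2^2\le c^4\|y\|^2\|y'\|^2\sum_s\tau(b_s^*b_s)=c^4\|y\|^2\|y'\|^2\|a-E_P(a)\|_2^2\to0 .$$
So $B_\infty(y,y'a)=B_\infty(y,y')a$, and $c^2B_\infty$ is a $c^2$-admissible inner product.
\end{proof}

\section{Characterizations of $W^*$-modules}

\begin{theorem}\label{quant}
Let $Y$ be a Banach module over $M$.
\begin{itemize}
\item[(i)] If $M$ has no finite type {\rm I} summand, then $d(Y)\le d_1(Y)^6$.
\item[(ii)] If $M$ is properly infinite and $Y$ is a dual Banach module, then $d(Y)=d_1(Y)$.
\item[(iii)] If $M$ is a {\rm II}$_1$ factor with property $\Gamma$, then $d(Y)\le d_1(Y)^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c>d_1(Y)$. Item (iii) is Proposition \ref{gam}.

If $M$ is properly infinite, take isometries $v_j$ with orthogonal ranges. Then $y_1,\dots,y_n$ all lie in the cyclic submodule generated by $\sum_jy_jv_j^*$. So every finitely generated submodule has a $c$-admissible inner product. Let $\ip\cdot\cdot$ be a limit of these. By \eqref{cmp},
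$$h\le c^2\ip yy\le c^4\|y\|^2\quad\text{for each $c$-gauge $h$ of $y$.}$$
If $Y$ is a dual Banach module, then $\ip yy$ is a majorant of $y$ by Lemma \ref{nor}(2). So $\ip\cdot\cdot$ is $c$-admissible, which proves (ii).

For (i), write $1=\sum_iz_i$ with $z_i$ central, where each $Mz_i$ is either properly infinite or of type II$_1$ with a faithful normal tracial state. Let $h$ be a $c$-gauge of $y$. By the last paragraph and Theorem \ref{II}, each $Yz_i$ has an $Mz_i$-valued inner product with $hz_i\le\ip{yz_i}{yz_i}_i\le c^{12}\|y\|^2$. The sum of these is $c^6$-admissible on $Y$.
\end{proof}

Uniformity of the constants turns out to be automatic.

\begin{lemma}\label{unif}
Let $M$ have no finite type {\rm I} summand, and let $Y$ be a Banach module. Let $\beta$ be a real function on the cyclic submodules of $Y$, increasing under inclusion. Then $M$ has a finite system of matrix units $(e_{ab})$, with $\sum_ae_{aa}=1$, such that $\sup_y\beta(ye_{11}M)<\infty$.
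\end{lemma}

\begin{proof}
By repeated halving there are orthogonal projections $p_k$, with $p_k$ belonging to a partition of size $2^k$. If the assertion fails, choose $y_k=y_kp_k$ with $\|y_k\|\le2^{-k}$ and $\beta(y_kM)\ge k$. Put $y=\sum_ky_k$. Then $yp_k=y_k$, so $\beta(yM)\ge k$ for every $k$, which is absurd.
\end{proof}

We can now prove the main result. Example (1) in Section 5 shows that it fails for every other $M$.

\begin{theorem}\label{main}
Let $M$ be a $W^*$-algebra with no finite type {\rm I} summand. A Banach $M$-module is isomorphic to a $C^*$-module if and only if each of its closed cyclic submodules is. If it is a dual Banach module, then this $C^*$-module is a $W^*$-module.
\end{theorem}

\begin{proof}
Suppose that $d(yM)<\infty$ for every $y$. Apply Lemma \ref{unif} to $\beta=d$, and put $p=e_{11}$. Then $d_1(Yp)<\infty$ as a module over $pMp$, and this algebra has no finite type I summand. By Theorem \ref{quant}, $Yp$ has an admissible inner product $\ip\cdot\cdot_0$. The formula
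$$\ip y{y'}=\sum_{a,b}e_{a1}\ip{ye_{a1}}{y'e_{b1}}_0\,e_{1b}$$
defines an $M$-valued inner product on $Y$. Both $\|y\|$ and $\|\ip yy\|^{1/2}$ are equivalent to $\max_a\|ye_{a1}\|$, so $d(Y)<\infty$. The converse is obvious, and the last assertion is Proposition \ref{sd}.
\end{proof}

Let $Y$ be a dual Banach space and an $M$-module. Call a set $E\subset Y$ {\em $\lambda$-factorable} if there are nets of module maps $\phi_\alpha:Y\to C_{n(\alpha)}(M)$ and $\psi_\alpha:C_{n(\alpha)}(M)\to Y$, with $\|\phi_\alpha\|\le1$ and $\|\psi_\alpha\|\le\lambda$, such that $\psi_\alpha\phi_\alpha(y)\to y$ weak* for $y\in E$. The maps need not be weak* continuous.

\begin{theorem}\label{fact}
In {\rm (i)} and {\rm (ii)}, let $Y$ be a dual Banach module over $M$.
\begin{itemize}
\item[(i)] Suppose that $M$ has no finite type {\rm I} summand. Then $Y$ is isomorphic to a $W^*$-module if and only if each vector is $\lambda$-factorable for some $\lambda$, which may depend on the vector.
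\item[(ii)] For any $M$, the module $Y$ is isometrically a $W^*$-module if and only if each pair $\{y,z\}$ is $1$-factorable. In that case $\phi_\alpha(y)^*\phi_\alpha(z)\to\ip yz$ weak*. If $M$ has no abelian summand, single vectors suffice.
\item[(iii)] If $Y$ is merely a dual Banach space and an $M$-module, and the whole of $Y$ is $1$-factorable, then $Y$ is a $W^*$-module.
\end{itemize}
\end{theorem}

\begin{proof}
In a $W^*$-module, any finite set lies in the submodule generated by finitely many orthogonal partial isometries. This gives exact contractive factorizations, and proves necessity in (i) and (ii).

For sufficiency, let $\mathcal F$ be the set of contractive module maps from $Y$ into the modules $C_n(M)$, and put $\|x\|'=\sup_{\phi\in\mathcal F}\|\phi x\|$. If $E$ is $\lambda$-factorable, then so is the submodule $F$ that it generates, with the same nets. Hence $\|x\|\le\lambda\|x\|'$ on $F$. We claim that $\|\cdot\|\le\Lambda\|\cdot\|'$ on $Y$ for some $\Lambda$. In (ii) this holds with $\Lambda=1$. In (i), apply Lemma \ref{unif} to the best constant in this inequality on a cyclic submodule, and use $\|x\|\le\sum_a\|xe_{a1}\|$.

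With $E$ and $F$ as above, let $\ip x{x'}_E$ be a limit of $\phi_\alpha(x)^*\phi_\alpha(x')$. Let $x\in F$, and put $x_\alpha=\psi_\alpha\phi_\alpha(x)$. By Lemma \ref{ord},
$$\phi(x_\alpha)^*\phi(x_\alpha)\le\lambda^2\phi_\alpha(x)^*\phi_\alpha(x)\quad\text{for all }\phi\in\mathcal F .$$
For $f\in{\rm Ball}(Y_*)$, take $\omega$ as in Lemma \ref{dom}. Then $|f(x)|^2=\lim|f(x_\alpha)|^2\le\lambda^2\omega(\ip xx_E)$. So $\Lambda^2\lambda^2\ip\cdot\cdot_E$ is $\Lambda\lambda$-admissible on $F$. Item (i) now follows from Theorem \ref{main}.

In (ii), each $y$ has a $1$-gauge $h_y$, which is unique by \eqref{cmp}. Thus $h_{ya}=a^*h_ya$ and $\|h_y\|=\|y\|^2$. Phillips and Weaver \cite[Corollary 18]{PW} proved that such a map comes from an inner product, provided that the algebra has no nonzero commutative ideal. This covers the case that $M$ has no abelian summand.

For any $M$, if pairs are $1$-factorable, then $y\mapsto h_y$ obeys the parallelogram law. By the Jordan--von Neumann argument it polarizes to a sesquilinear form. On $yM+zM$ this form agrees with every limit $\ip\cdot\cdot_{\{y,z\}}$. So it is an inner product, and the stated convergence holds. In either case Proposition \ref{sd} gives selfduality.

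In (iii) we have $\|y\|=\sup_\alpha\|\phi_\alpha y\|$, so $Y$ is a Banach module. Let $Z=\oplus^\infty_\alpha C_{n(\alpha)}(M)$. The maps $y\mapsto(\phi_\alpha y)$ and $(z_\alpha)\mapsto\lim\psi_\alpha z_\alpha$ (a weak* limit along an ultrafilter) identify $Y$ isometrically with the range of a contractive projection on $Z$. Such a range is a $JB^*$-triple \cite{FR}. A $JB^*$-triple has at most one predual, so the surjective linear isometries of $Y$ are weak* continuous \cite{BT}. The unitaries of $M$ act as such isometries, and they span $M$. So $Y$ is a dual Banach module, and (ii) applies.
\end{proof}

{\bf Remark.} Items (ii) and (iii) contain the Banach module assertions of \cite[Theorem 2.5]{BK}. The next corollary indicates why the type II$_1$ case needs an argument like that of Section 3. Apart from the exponent, it is contained in \cite{OAI}.

\begin{corollary}\label{kad}
Let $M$ be of type {\rm II}$_1$ with a faithful normal tracial state $\tau$. If $\pi:M\to B(\mathcal H)$ is a bounded weak* continuous unital homomorphism, then $S\pi(\cdot)S^{-1}$ is a $*$-representation for some $S$ with $\|S\|\|S^{-1}\|\le\|\pi\|^{28}$.
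\end{corollary}

\begin{proof}
Passing to the opposite algebra, we regard $\mathcal H$ as a right module. Let $Y$ be the Banach module of vectors $\eta$ for which $\|\eta\|_Y=\sup\{\|\eta a\|:\|a\|_2\le1\}$ is finite. Put $c=\|\pi\|^4$.

By Haagerup's theorem on cyclic representations \cite{Ha}, each $\overline{\eta M}$ has a unitarily invariant Hilbert norm with $\|\cdot\|\le|\cdot|\le c\|\cdot\|$. Then $|\eta a|^2=\tau(a^*ha)$ for some $h\in L^1(M)_+$. Cutting $\eta$ by spectral projections of $h$ shows that $Y$ is dense in $\mathcal H$. If $\eta\in Y$, then $h$ is bounded and is a $c$-gauge of $\eta$. So Theorem \ref{II} gives
$$\|\eta\|^2\le\tau(\ip\eta\eta)\le c^{14}\|\eta\|^2 .$$
The middle term is the square of a unitarily invariant Hilbert norm.
\end{proof}

\section{Examples}

\begin{itemize}
\item[(1)] {\em Finite type {\rm I} summands.} Suppose that $M$ has a summand $M_k(L^\infty(\Omega,\mu))$, with $\mu$ a probability measure. Let $Y=L^\infty(\Omega,B(\mathbb C^k,\ell^4))$, a dual Banach module.

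An Auerbach basis shows that each $A\in B(\mathbb C^k,\ell^4)$ satisfies $RSA=A$ for some contraction $S:\ell^4\to\mathbb C^k$ and some $R:\mathbb C^k\to\ell^4$ with $\|R\|\le k$. With $R,S$ in their weakly compact balls, this relation is closed and has compact sections. So $(R,S)$ can be chosen as a Borel function of $A$. Applying this pointwise to $y\in Y$ gives module maps $\phi,\psi$ with $\psi\phi(y)=y$. Thus every vector is $k$-factorable, and $d_1(Y)\le k$.

For $\xi\in\ell^4$, the constant function $y_\xi=\xi\varepsilon_1^*$ has the $1$-gauge $\|\xi\|^2e_{11}$. If $Y$ had an admissible inner product, then by \eqref{cmp} the trace of $\ip{y_\xi}{y_\xi}$ would give an equivalent Hilbert norm on $\ell^4$. So $d(Y)=\infty$. Hence Theorems \ref{main} and \ref{fact}(i) fail for this $M$. The case $k=1$ shows that single vectors do not suffice in Theorem \ref{fact}(ii) if $M$ has an abelian summand.

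\item[(2)] {\em A family of norms.} Let $M$ be a II$_1$ factor, let $c>1$, and let $\Tr=n\tr$ on $M_n(M)$. Call a projection $p$ small if $\Tr p\le1$. Let $\alpha,\gamma>0$, and let $\mathcal B$ be a set of matrices with $1\le B\le c^2$. Assume that for each small $p$ there is $B_p\in\mathcal B$ with
\begin{equation}\label{hyp}
\alpha\,y_j^*y_j\le y^*B_py,\qquad y^*By+\gamma\,y_j^*y_j\le c^2\,y^*B_py
\end{equation}
for all $y\in pC_n(M)$, all $B\in\mathcal B$ and all $j$. Let $Y$ be $C_n(M)$ with the norm
$$\|y\|^2=\max_j\,\max\Big\{(\alpha+\gamma)\tau(y_j^*y_j),\ c^{-2}\sup_{B\in\mathcal B}\|y^*By+\gamma y_j^*y_j\|\Big\}.$$
This is an equivalent, weak* lower semicontinuous module norm. So $Y$ is a dual Banach module.

We show that $d_1(Y)\le c$, using weights in the manner of Lewis \cite{Lew}. Each cyclic submodule lies in $pC_n(M)$ for some small $p$. For $t\in[0,\infty)^n$ put $G=p(B_p+\diag t)p+1-p$ and $s=\sum_jt_j$. Choose $t$ to maximize $\Tr\log G-s/(\alpha+\gamma)$. Differentiating,
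$$w_j:=\Tr(G^{-1}p\varepsilon_j\varepsilon_j^*p)\le(\alpha+\gamma)^{-1},$$
with equality if $t_j>0$. By \eqref{hyp}, $p(\diag t)p\le s(\alpha+s)^{-1}pGp$. Hence $s=(\alpha+\gamma)\sum_jt_jw_j\le(\alpha+\gamma)s/(\alpha+s)$, so that $s\le\gamma$.

Let $y\in pC_n(M)$. By convexity, $\|y^*Gy\|\le c^2\|y\|^2$. Also $y_j=(\varepsilon_j^*pG^{-1/2})(G^{1/2}y)$, so $\tau(y_j^*y_j)\le w_j\|y^*Gy\|$. Together with \eqref{hyp}, this gives $\|y\|^2\le\|y^*Gy\|$. Thus $d_1(Y)\le c$.

Next let $u$ be a unitary whose entries have norm $n^{-1/2}$, and put $b=\sup_{B,i}\|(u^*Bu)_{ii}\|$. We claim that
\begin{equation}\label{low}
d(Y)^2\ge\frac{\alpha+\gamma}{\max\{(\alpha+\gamma)/n,\ c^{-2}(b+\gamma/n)\}} .
\end{equation}
Indeed, let $A=[\ip{\varepsilon_i}{\varepsilon_j}]$ for a $C$-admissible inner product. Since $A_{jj}$ is a majorant of $\varepsilon_j$, we have $(\alpha+\gamma)\tau((A_{jj}+\epsilon)^{-1})\le1$ for all $\epsilon>0$. By Cauchy--Schwarz, $\tau(A_{jj})\ge\alpha+\gamma$. On the other hand, $\Tr A=\Tr(u^*Au)\le nC^2\max_i\|u\varepsilon_i\|^2$, and $\|u\varepsilon_i\|^2$ is at most the denominator in \eqref{low}.

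\item[(3)] {\em The bound $c^2$ is sharp.} In (2), take $\mathcal B=\{1\}$, $\alpha=1$, $\gamma=c^2-1$, and let $u$ be the Fourier matrix. As $n\to\infty$ the right side of \eqref{low} tends to $c^4$. So, by Theorem \ref{quant}(iii), for a factor with property $\Gamma$ we have
$$\sup\{d(Y):d_1(Y)\le c\}=c^2\quad\text{for every }c>1 .$$

\item[(4)] {\em Without property $\Gamma$ this supremum is at least $c^3$.} Let $M$ be a II$_1$ factor with separable predual and without property $\Gamma$. Fix $\delta\in(0,1)$, put $\epsilon=\delta^{3/2}/3$, and take $m\ge\epsilon^{-2}$.

By Connes \cite[Theorem 2.1]{Co}, the conjugation action of some finite set of unitaries has a spectral gap on $L^2(M)\ominus\mathbb C$. A high power of the corresponding lazy symmetric average gives a finite list $(v_s)_{s\in S}$ of unitaries such that the mean $\Phi(x)$ of the $v_s^*xv_s$ satisfies $\|\Phi(x)-\tau(x)\|_2\le\epsilon\|x\|_2$.

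Index matrices by $S^m\times\{1,\dots,m\}$, so that $n=m|S|^m$. With Fourier matrices $F,F'$ of sizes $|S|^m$ and $m$, put
$$u_{(a,i),(a',i')}=F_{aa'}\,v_{a'(i)}\,F'_{ii'} .$$
This is a product of three unitaries, and its entries have norm $n^{-1/2}$.

Let $\Delta$ be the projection onto the diagonal. For diagonal $x$, let $x_i$ be the mean over $a$ of its entries $x_{(a,i)}$. The $(a',i')$ entry of $\Delta(u^*xu)$ is $m^{-1}\sum_iv_{a'(i)}^*x_iv_{a'(i)}$. For uniformly random $a'$ these summands are independent. Computing their mean and variance gives
\begin{equation}\label{gap}
\|\Delta(u^*xu)\|_2\le|\tr x|+2\epsilon\|x\|_2 .
\end{equation}

Given a small $p$, let $k_j=1_{(\delta,1]}(p_{jj})$ and $P=\diag(k_j)$. Then $\tr P\le1/(n\delta)\le\epsilon^2/\delta$. We claim that some $R$ with $0\le R\le1$ satisfies
$$P\Delta(1-R)P\le\delta,\qquad\Delta(u^*Ru)\le\delta .$$
If not, the Hahn--Banach theorem gives positive diagonal $L^1$ elements $A=PAP$ and $D$ with
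$$\tr(A(1-R))+\tr(uDu^*R)>\delta(\tr A+\tr D)\quad\text{for all such }R .$$
The minimum of the left side is $\frac12(\tr A+\tr D-\|A-uDu^*\|_1)$. By the Powers--St{\o}rmer inequality this is at most $\tr(A^{1/2}uD^{1/2}u^*)$. By \eqref{gap} the latter is at most $3\epsilon\delta^{-1/2}(\tr A\tr D)^{1/2}=\delta(\tr A\tr D)^{1/2}$. This contradiction proves the claim.

For $y\in pC_n(M)$ we have
$$y_j=k_j\varepsilon_j^*Ry+\big(k_j\varepsilon_j^*(1-R)+(1-k_j)\varepsilon_j^*p\big)y ,$$
and the bracket has norm at most $2\sqrt\delta$. So $y_j^*y_j\le y^*(R+\sigma)y$, where $\sigma=8\sqrt\delta$. Put $\theta=(1+\sigma)^{-1}$ and $R_p=\theta(R+\sigma)$. Then $0\le R_p\le1$, $\Delta(u^*R_pu)\le2\sigma$, and $\theta y_j^*y_j\le y^*R_py$ on $pC_n(M)$.

Now let $\mathcal B$ consist of the matrices $B_p=1+(c^2-1)R_p$. Condition \eqref{hyp} holds with $\alpha=1+(c^2-1)\theta$ and $\gamma=c^2(c^2-1)\theta$. As $\delta\to0$ we have $\alpha+\gamma\to c^4$, $b\to1$ and $n\to\infty$. So the right side of \eqref{low} tends to $c^6$, as required.
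\end{itemize}

By (4) and Theorem \ref{quant}(iii), a II$_1$ factor with separable predual has property $\Gamma$ if and only if $d(Y)\le d_1(Y)^2$ for all its Banach modules. For the remaining factors the supremum in (3) lies between $c^3$ and $c^6$. Its exact value, and whether it depends on the factor, remain open.

\end{document}
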